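# Making Metric Temporal Logic Algebraic

Claude

*Autonomous unpublished manuscript*

**Abstract.** The logic RatMTL extends pointwise MTL with a modality that matches a time window against a rational expression. We evaluate such expressions over the real numbers. The resulting logic, AlgMTL, has terms for exact counts, sums, products and durations over windows. Terms are closed under polynomial arithmetic, nesting and recursion, and formulae may contain equations between terms.

Our first main result is that, over finite timed words, model checking timed automata is decidable for all formulae whose equations occur positively. So are validity and equivalence of terms. All three problems are $\mathbf F_{\omega^{\omega^\omega}}$-complete, and allowing any comparison other than equality makes model checking undecidable. Decidability extends to terms that follow linear differential equations.

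The second main result gives two decidable Boolean-closed formalisms. One combines 1-clock alternating timed automata with multi-clock automata of bounded ambiguity. The other is the predicate logic of order and metric with quantifiers counting modulo a prime, and with all RatMTL formulae as predicates.

## 1 Introduction

Metric Temporal Logic (MTL) constrains both the order of events and the time between them. In the pointwise semantics over finite words, its future fragment is decidable, as is emptiness of 1-clock alternating timed automata (1-ATA) [23, 19]. A series of papers has asked how much more can be said about a time window without losing decidability. Threshold counting was added in [14]. Krishna, Madnani and Pandya then introduced RatMTL [15], which matches a window against a rational expression and so can also count modulo a constant. Fixed points [16] and restricted past operators [17] followed.

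Each of these modalities extracts a bounded amount of information from a window. None can say that two windows contain equally many events, or that two conditions last equally long. Known results discourage such additions. Differences of counts make LTL undecidable [18], and accumulated durations and costs do the same to dense-time logics [26, 6].

We show that these quantities, and arbitrary polynomials in them, can be added provided that the specification only asserts *equations* between them. The equations may occur at any depth under temporal operators, punctual ones included. For example:

1. $\Box\big(\mathit{start}\to\bigvee_{k=0}^{3}(\#_{(0,10]}\mathit{in}-\#_{(2,12]}\mathit{out}=k)\big)$ says that the inputs in one window exceed the outputs in a later window by between zero and three.
2. $\Box\big(\mathit{alarm}\to\Diamond_{[0,5]}(\mathsf{dur}_{10}\,\mathit{fan}=2\cdot\mathsf{dur}_{10}\,\mathit{heat})\big)$ says that each alarm is soon followed by a ten-unit period with twice as much ventilation as heating.
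3. Two recursive definitions built from sliding-window sums and products, as in stream monitoring [8], compute the same output on all inputs.

The first main result (Theorem 3) decides model checking and validity for such formulae and determines their exact complexity. The decidability theorem of [15] is the case without equations. It was proved by a reduction to MTL, and our lower bound shows that AlgMTL has no multiply recursive reduction to MTL. We use commutative algebra instead. The same algorithm gives the second main result (Theorem 11), which concerns ordinary timed languages and is closed under negation.

**Earlier work.** Deciding polynomial identities through ascending chains of ideals is an established method; see Benedikt et al. [4], from whom we also take the product trick in our lower bound. Applying Higman's lemma to leading monomials goes back to Cohen [7]. It is developed in [3, 10], and for modules by Nagel and Römer [21].

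The closest results concern data words. They are zeroness for orbit-finite polynomial automata, due to Ghosh and Lopez [11], and for weighted register automata, due to Bojańczyk, Klin and Moerman [5]. With the correspondence between clocks and registers [9], these suggest decidability for each of the two components of our automata separately, when delays are not used as numbers. Here we combine the components, allow arithmetic on real delays, derive the logics, and prove matching complexity bounds. Our proofs do not depend on those results.

## 2 Timed Temporal Logics

Fix a finite alphabet $\Sigma$ and $m\ge0$. An *event* $(a,v,d)\in\Sigma\times\mathbb R^m\times\mathbb R_{\ge0}$ consists of a letter, a vector of data, and the delay since the previous event. In a sequence of events, position $i$ has timestamp $\tau_i=d_1+\dots+d_i$. A *timed word* is a nonempty finite sequence of events with $d_1=0$.

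Intervals have endpoints in $\mathbb N\cup\{\infty\}$. The *$I$-window* of position $i$ is the sequence of positions $j>i$ with $\tau_j-\tau_i\in I$.

**MTL with Rational Expressions (RatMTL).** The formulae are
$$\varphi::=\mathit{true}\mid a\mid\neg\varphi\mid\varphi\wedge\varphi\mid\mathsf{Rat}_I(\mathsf{re}),$$
where $\mathsf{re}$ is a rational expression whose letters are formulae. Suppose the $I$-window of $i$ is $j_1\dots j_k$. Then $\mathsf{Rat}_I(\mathsf{re})$ holds at $i$ if some word $\varphi_1\dots\varphi_k$ of $\mathsf{re}$ has each $\varphi_l$ true at $j_l$. A timed word satisfies a formula if its first position does.

The until modality is definable. With $J$ the set of nonnegative reals below $I$,
$$\varphi\,\mathsf U_I\,\psi\equiv\mathsf{Rat}_J(\varphi^*)\wedge\mathsf{Rat}_I(\varphi^*.\psi.\mathit{true}^*).$$
The operators $\Diamond_I$ and $\Box_I$ are derived as usual. The modality $\mathsf{URat}$ also reduces to $\mathsf{Rat}$ [15].

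**AlgMTL Syntax.** Terms are given by
$$t::=c\mid a\mid v_k\mid\delta\mid X\mid t+t\mid t\cdot t\mid\mathsf{Val}_I(\mathsf{re}),$$
where $c\in\mathbb Q$, $a\in\Sigma$, $1\le k\le m$, and $\mathsf{re}$ is a rational expression whose letters are terms. Each variable $X$ has a definition $X:=t_X$ in which variables occur only inside $\mathsf{Val}$.

Formulae of AlgMTL are those of RatMTL with the additional atoms $t=t'$. A formula is *positive* if each equation lies under an even number of negations.

**AlgMTL Semantics.** A term has a real value at each position. The term $a$ is $1$ if the letter there is $a$, and $0$ otherwise. The terms $v_k$ and $\delta$ give the $k$th datum and the delay. A variable has the value of its definition.

The value of $\mathsf{Val}_I(\mathsf{re})$ is the value of $\mathsf{re}$ on the $I$-window. Expressions are evaluated on a sequence $u$ of positions as follows.

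- The expression $\varepsilon$ gives $1$ if $u$ is empty, and $0$ otherwise.
- A term gives its value at $j$ if $u$ is the single position $j$, and $0$ otherwise.
- A union gives the sum of the two values.
- A concatenation sums, over all factorisations $u=u'u''$, the product of the two values.
- A star sums, over all factorisations of $u$ into nonempty blocks, the product of the values on the blocks.

Windows contain only later positions, so recursion is well founded. We abbreviate
$$\mathsf{Sum}_I\,t=\mathsf{Val}_I(1^*.t.1^*),\qquad\mathsf{Prod}_I\,t=\mathsf{Val}_I(t^*),\qquad\#_I\,a=\mathsf{Sum}_I\,a.$$

*Example 1.* The following equation is valid:
$$(\mathsf{Sum}_I\,v_1)^2=\mathsf{Sum}_I\,v_1^2+2\,\mathsf{Val}_I(1^*.v_1.1^*.v_1.1^*).$$

*Example 2.* Let each letter persist until the next event, and let $J=[0,k]$. The time spent in $a$ during the next $k$ units is
$$\begin{aligned}\mathsf{dur}_k\,a={}&a\cdot\mathsf{Val}_J(\delta.1^*)+\mathsf{Val}_J(1^*.a.\delta.1^*)\\&+\big(a\cdot\mathsf{Val}_J(\varepsilon)+\mathsf{Val}_J(1^*.a)\big)\cdot(k-\mathsf{Sum}_J\,\delta).\end{aligned}$$
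The summands cover the time before the first event of the window, the time between its events, and the remainder.

Formulae of RatMTL can also be counted and timed, by the next lemma.

**Lemma 1.** *For each RatMTL formula $\varphi$ one can construct a term $\chi(\varphi)$ that is $1$ where $\varphi$ holds and $0$ elsewhere. It uses only integer constants, and no data or delays.*

*Proof.* Negation is $1-\chi$ and conjunction is product. Let $S$ be the set of letters of $\mathsf{re}$ in $\mathsf{Rat}_I(\mathsf{re})$. The sequences of truth assignments $B\subseteq S$ that match $\mathsf{re}$ form a regular language. Take an unambiguous expression for it, and replace each letter $B$ by $\prod_{\psi\in B}\chi(\psi)\prod_{\psi\in S\setminus B}(1-\chi(\psi))$. At each position one of these terms is $1$ and the rest are $0$. Applying $\mathsf{Val}_I$ gives the required term. ∎

**Well Quasi-Orders.** For words over $\mathbb N^D$, write $u\sqsubseteq u'$ if $u$ is dominated letter by letter by a subsequence of $u'$. A sequence $u_1,u_2,\dots$ is *bad* if $u_i\not\sqsubseteq u_j$ whenever $i<j$.

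We use the fast-growing complexity classes $\mathbf F_\alpha$ of [24]. They form a strict hierarchy, and satisfiability of MTL over finite words is $\mathbf F_{\omega^\omega}$-complete.

**Theorem 2** ([13]; [12], see also [24]).

1. *Every bad sequence over $(\mathbb N^D)^*$ is finite.*
2. *Consider bad sequences in which the length and all entries of $u_i$ are at most $c^i$, where $c$ and $D$ are primitive recursive in the input size. A problem is in $\mathbf F_{\omega^{\omega^\omega}}$ if it can be solved in time primitive recursive in the input size and the maximal length of such a sequence.*

## 3 Model Checking of AlgMTL and Complexity

Two terms are *equivalent* if they agree at the first position of every timed word. *Model checking* asks whether every timed word accepted by a given timed automaton [1] satisfies a given formula, whatever its data.

**Theorem 3.** *The following problems are decidable and $\mathbf F_{\omega^{\omega^\omega}}$-complete:*

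1. *equivalence of terms;*
2. *validity of positive formulae;*
3. *model checking timed automata against positive formulae.*

The lower bounds are proved in Appendix A. The restriction to equations cannot be lifted.

**Proposition 4.** *Validity and model checking are undecidable if any one of $\ne$, $<$, $\le$ may occur positively.*

*Proof.* Given an integer polynomial $P$, let $t=P(\#_{[0,\infty)}a_1,\dots,\#_{[0,\infty)}a_k)$. Each of $t\ne0$, $0<t^2$ and $1\le t^2$ is valid exactly when $P$ has no root in $\mathbb N^k$. This is Hilbert's tenth problem. Validity is model checking of the universal automaton. ∎

### 3.1 From Formulae to Automata

A *polynomial 1-ATA* has a finite set $Y$ of locations, an integer $K\ge1$, rational numbers $\mathit{fin}(y)$, and rational polynomials $\Delta_{y,a,r}$. Here $r$ ranges over the regions $\{0\},(0,1),\dots,\{K\},(K,\infty)$. Write $[x]$ for the region of $x$.

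A location $y$ with clock value $x$ assigns a number to each finite sequence of events:
$$\begin{aligned}y(x,\varepsilon)&=\mathit{fin}(y),\\ y(x,(a,v,d)w)&=\Delta_{y,a,[x+d]}\big(v,d,Y(0,w),Y(x+d,w)\big).\end{aligned}\tag{1}$$
The tuple $Y(x,w)$ lists the values of all locations. Its two occurrences correspond to the copies of an alternating automaton that do and do not reset the clock.

A *weighted timed automaton* $\mathcal A$ consists of a polynomial 1-ATA, finite sets $Q$ of states and $C$ of clocks, rational numbers $\mathit{in}(q)$ and $\mathit{fin}(q)$, and finitely many edges $(q,a,g,R,P,q')$. The guard $g$ is a conjunction of comparisons of clocks with integers at most $K$. The set $R\subseteq C$ is reset, and the weight $P$ is a rational polynomial. For a clock valuation $\nu$, put
$$\begin{aligned}q(\nu,\varepsilon)&=\mathit{fin}(q),\\ q(\nu,(a,v,d)w)&=\sum P\big(v,d,Y(0,w)\big)\cdot q'\big((\nu+d)[R:=0],w\big),\end{aligned}\tag{2}$$
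where the sum is over the $a$-edges from $q$ with $\nu+d\models g$. The value of $\mathcal A$ is $\mathcal A(w)=\sum_q\mathit{in}(q)\,q(\bar0,w)$.

In (1) and (2), all clock values above $K$ behave alike, and we write $\infty$ for them. The functions computed by weighted timed automata are closed under linear combinations, by disjoint union. They are closed under products, by the synchronous product. An ordinary timed automaton with all edge weights $1$ computes its number of accepting runs.

**Theorem 5.** *It is decidable, in $\mathbf F_{\omega^{\omega^\omega}}$, whether a weighted timed automaton has value $0$ on all sequences of events.*

We first reduce Theorem 3 to Theorem 5.

**Lemma 6.** *For finitely many terms one can construct a polynomial 1-ATA and polynomials $P_{t,a}$ such that each given term $t$ has value $P_{t,a}(v,d,Y(0,w))$ at the first position of $(a,v,d)w$.*

*Proof.* Consider a subterm $\mathsf{Val}_I(\mathsf{re})$ of the given terms or of the definitions. By Schützenberger's theorem [25], the series denoted by $\mathsf{re}$ has a linear representation. So there are integer vectors $\alpha,\beta$ and a matrix $M$ such that the value of $\mathsf{re}$ on $j_1\dots j_k$ is
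$$\alpha\,M(j_1)\cdots M(j_k)\,\beta.$$
The entries of $M$ are integer combinations of the letters of $\mathsf{re}$, and $M(j)$ is the value of $M$ at position $j$.

Introduce a vector $\vec y$ of locations for this subterm, with $\mathit{fin}(\vec y)=\beta$. Define its polynomial to be $\alpha\vec y$. Atomic terms, sums and products have the evident polynomials, and a variable has the polynomial of its definition. This is well founded because definitions contain variables only inside $\mathsf{Val}$.

Let $K$ bound all finite endpoints. On letter $a$ and a region inside $I$, the transition of $\vec y$ multiplies $\vec y(x+d,w)$ on the left by the matrix of polynomials $P_{M,a}$. On other regions it returns $\vec y(x+d,w)$.

A simultaneous induction on $|w|$ proves the lemma and the following identity: $\vec y(x,w)=M(j_1)\cdots M(j_k)\beta$, where $j_1<\dots<j_k$ are the positions $j$ of $w$ with $x+\tau_j\in I$. ∎

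For a term $t$, let $\mathcal A_t$ take a first edge of weight $P_{t,a}$, guarded by delay $0$, and then loop with weight $1$. It computes $t$ on timed words and $0$ on all other sequences.

**Lemma 7.** *For each positive formula $\varphi$ one can construct a term that is zero exactly where $\varphi$ holds.*

*Proof.* Negation can be pushed through $\mathsf{Rat}$. Let $S$ be the set of letters of $\mathsf{re}$. Call a sequence $B_1\dots B_k$ of subsets of $S$ *blocking* if every word $\psi_1\dots\psi_k$ of $\mathsf{re}$ has $\psi_j\in B_j$ for some $j$. The non-blocking sequences form a regular language, so the blocking ones do too. In an expression for them, replace each letter $B$ by $\bigwedge_{\psi\in B}\neg\psi$, obtaining $\mathsf{re}'$.

A window fails to match $\mathsf{re}$ exactly when the sets of letters false at its positions form a blocking sequence. Blocking is preserved by enlarging the sets. Hence $\neg\mathsf{Rat}_I(\mathsf{re})\equiv\mathsf{Rat}_I(\mathsf{re}')$.

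We can therefore build $\neg\varphi$ from truth constants, $a$, $\neg a$ and $t\ne t'$, using $\wedge$, $\vee$ and $\mathsf{Rat}$. Replace the truth constants by $0$ and $1$, and the other atoms by $a$, $1-a$ and $(t-t')^2$. Replace the operations by product, sum and $\mathsf{Val}$. By induction, each resulting term is nonnegative, and is nonzero exactly where its formula holds. ∎

Equivalence of $t$ and $t'$ is zeroness of $\mathcal A_{t-t'}$. Let $t$ be the term that Lemma 7 gives for $\varphi$. Validity of $\varphi$ is zeroness of $\mathcal A_t$, and a timed automaton $\mathcal B$ satisfies $\varphi$ exactly when $\mathcal B\cdot\mathcal A_t$ is zero. These reductions are primitive recursive.

### 3.2 Symbolic Configurations

A configuration of an ordinary 1-ATA is a set of pending obligations, and smaller sets are easier to satisfy. Here a configuration is a polynomial in pending values, and cancellation destroys that monotonicity. We will apply the well quasi-order to leading monomials instead.

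First we separate the order of the clock values from their magnitudes. Let $Z_n=\frac1n\mathbb Z$. A *warp* on $Z_n$ is a strictly increasing map $f:Z_n\to\mathbb R$ with
$$f(0)=0,\qquad f(x+1)=f(x)+1.$$
Warps preserve regions, and we put $f(\infty)=\infty$. An *embedding* $\iota:Z_n\to Z_{n'}$ is a warp with values in $Z_{n'}$. The set of *ages* is $A_n=(Z_n\cap[0,K])\cup\{\infty\}$. A sum of ages that exceeds $K$ is read as $\infty$.

Let $\mathcal R_n$ be the polynomial ring over $\mathbb Q$ in the variables
$$y_x\quad(y\in Y,\ x\in A_n),\qquad z_x\quad(x\in Z_n\cap(0,1)).$$
Define $z_x$ for all $x\in Z_n$ by $z_0=0$ and $z_{x+1}=z_x+1$. Subscripts of $z$ are never truncated to $\infty$. Let $V_n$ be the free $\mathcal R_n$-module with basis $\langle q,\nu\rangle$, for $q\in Q$ and $\nu:C\to A_n$.

For $U\in V_n$, a warp $f$ on $Z_n$ and a sequence $w$ of events, define $U(f,w)\in\mathbb R$ by substituting
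$$z_x\mapsto f(x),\qquad y_x\mapsto y(f(x),w),\qquad\langle q,\nu\rangle\mapsto q(f\circ\nu,w).$$
Call $U$ *null* if $U(f,w)=0$ for all $f$ and all $w$ with rational data. For fixed letters and delays, $\mathcal A(w)$ is a polynomial in the data, so rational data suffice. Thus $\mathcal A$ is zero exactly when
$$U_0=\sum_q\mathit{in}(q)\langle q,\bar0\rangle\in V_1$$
is null. We use three operations on these vectors.

**Ending the Word.** Obtain $\mathit{out}(U)$ by replacing each $y_x$ with $\mathit{fin}(y)$ and each $\langle q,\nu\rangle$ with $\mathit{fin}(q)$. This is a polynomial in the variables $z_x$. The tuples $(f(\frac1n),\dots,f(\frac{n-1}n))$ fill a nonempty open set. Therefore
$$\mathit{out}(U)=0\iff U(f,\varepsilon)=0\text{ for all warps }f.\tag{3}$$

**Refining the Grid.** An embedding $\iota:Z_n\to Z_{n'}$ maps $V_n$ to $V_{n'}$ by acting on subscripts and valuations. Directly from the definitions,
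$$(\iota U)(f,w)=U(f\circ\iota,w).\tag{4}$$

**Reading an Event.** Let $a\in\Sigma$, $v\in\mathbb Q^m$ and $0\le s\in Z_n$. Define $T_{a,v,s}:V_n\to V_n$ by the simultaneous substitution
$$\begin{aligned}z_x&\mapsto z_{x+s}-z_s,\\ y_x&\mapsto\Delta_{y,a,[x+s]}(v,z_s,Y_0,Y_{x+s}),\\ \langle q,\nu\rangle&\mapsto\sum P(v,z_s,Y_0)\,\langle q',(\nu+s)[R:=0]\rangle.\end{aligned}$$
Here $Y_x=(y_x)_{y\in Y}$, and the sum is over the $a$-edges from $q$ with $\nu+s\models g$. For a warp $f$, put $f^s(x)=f(x+s)-f(s)$. This is again a warp.

**Lemma 8.**

1. *$(T_{a,v,s}U)(f,w)=U\big(f^s,(a,v,f(s))\,w\big)$.*
2. *For every warp $f$ on $Z_n$ and real $d\ge0$, there are $n'\in\{n,n+1\}$, an embedding $\iota:Z_n\to Z_{n'}$, a warp $h$ on $Z_{n'}$, and $0\le s\in Z_{n'}$ such that $h(s)=d$ and $h^s\circ\iota=f$.*

*Proof.* For part 1 it suffices to check variables and basis elements. For $z_x$ the claim is the definition of $f^s$. For the others, observe that $f^s(x)+f(s)=f(x+s)$ lies in the region of $x+s$, and apply (1) and (2).

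For part 2, the set $f(Z_n)\cup(\mathbb Z-d)$ contains $0$, is invariant under translation by $1$, and has $n'\in\{n,n+1\}$ points in $[0,1)$. It is therefore the image of a warp $f'$ on $Z_{n'}$. Put $\iota=f'^{-1}\circ f$, choose $s$ with $f'(-s)=-d$, and let $h(x)=f'(x-s)+d$. Then $h$ is a warp, $h(s)=d$ and $h^s=f'$. ∎

The *successors* of $U\in V_n$ are the vectors $T_{a,v,s}(\iota U)$, where $\iota$ embeds $Z_n$ into $Z_n$ or $Z_{n+1}$. There are infinitely many of them, because $v$ and $s$ are unbounded.

**Lemma 9.** *One can compute finitely many vectors that have, in each of $V_n$ and $V_{n+1}$, the same $\mathbb Q$-span as the successors of $U$.*

*Proof.* There are finitely many choices of $a$ and $\iota$, so fix them. For each of the finitely many $s\le K$, the successor is a polynomial in $v$ with vector coefficients.

Every larger $s$ has the form $s_0+k$ with $s_0\in(K,K+1]$ and $k\in\mathbb N$. All ages $x+s$ are then $\infty$. Also $z_{x+s}-z_s$ does not depend on $k$, and $z_s=z_{s_0}+k$. For each of the finitely many $s_0$, the successor is thus a polynomial in $(v,k)$.

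Distinct monomials are linearly independent as functions on $\mathbb Q^m\times\mathbb N$. So the coefficients of each of these polynomials span the same space as its values. Take all the coefficients. ∎

We call these vectors the *basic successors* of $U$.

### 3.3 Proof of Theorem 5

A *monomial* of $V_n$ is a product of variables times a basis element $\langle q,\nu\rangle$. Its *code* is a word of length $n$ over $\mathbb N^D$, where $D=(K+2)(|Y|+|C|)+|Q|+1$. For $0\le j<n$, letter $j$ of the code records:

- the exponent of $z_{j/n}$;
- for each $k\le K$ and $y\in Y$, the exponent of $y_{k+j/n}$;
- for each $k\le K$ and each clock, a flag that is $1$ if the clock has age $k+j/n$ in $\nu$.

Letter $0$ also records the exponents and clock flags for age $\infty$. It has one further flag per state, which is set only for $q$. Unused entries are $0$.

Order the monomials of $V_n$ first by degree and then lexicographically by code. Write $\mathrm{lm}(U)$ for the largest monomial of a nonzero $U$.

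**Lemma 10.**

1. *If $\pi$ is a product of variables and $\iota$ is an embedding, then $\mathrm{lm}(\pi\cdot\iota U)=\pi\cdot\iota(\mathrm{lm}\,U)$.*
2. *If $\mathrm{code}(\mu)\sqsubseteq\mathrm{code}(\mu')$, then $\mu'=\pi\cdot\iota\mu$ for some such $\pi$ and $\iota$.*

*Proof.* An embedding inserts zero letters at the same places in every code. Multiplication by $\pi$ adds the same entries to every code. Both preserve the order, which proves part 1.

For part 2, let $\mu\in V_n$ and $\mu'\in V_{n'}$, and let $j\mapsto j'$ witness $\sqsubseteq$. The state flag forces letter $0$ to be matched with letter $0$, and the two states to be equal. Hence $\iota(k+j/n)=k+j'/n'$ defines an embedding. Each clock has exactly one flag set in each code, so $\iota\mu$ and $\mu'$ have the same basis element. Every exponent in $\iota\mu$ is at most the corresponding exponent in $\mu'$. ∎

**The Algorithm.** Start with $\mathcal G=\emptyset$ and a worklist containing $U_0$. Repeatedly remove a vector $U$ from the worklist and process it as follows.

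1. While $U\ne0$ and some $G\in\mathcal G$ has $\mathrm{code}(\mathrm{lm}\,G)\sqsubseteq\mathrm{code}(\mathrm{lm}\,U)$, write $\mathrm{lm}\,U=\pi\cdot\iota(\mathrm{lm}\,G)$. Subtract from $U$ the rational multiple of $\pi\cdot\iota G$ that cancels this monomial.
2. If $U=0$, discard it.
3. Otherwise, if $\mathit{out}(U)\ne0$, answer "nonzero".
4. Otherwise, add $U$ to $\mathcal G$ and put its basic successors on the worklist.

If the worklist becomes empty, answer "zero".

**Termination.** By Lemma 10, each subtraction lowers the leading monomial within a fixed $V_n$. There are finitely many monomials of bounded degree, so step 1 ends.

The codes of the leading monomials of the vectors added to $\mathcal G$ form a bad sequence. By Theorem 2, only finitely many vectors are added. Each puts finitely many vectors on the worklist.

**The Answer "Nonzero" Is Correct.** Suppose that $U_0$ is null. By (4) and Lemma 8.1, embeddings and successors of null vectors are null. So are $\mathcal R_n$-linear combinations of null vectors. By Lemma 9, every vector that the algorithm constructs is therefore null. By (3), it never answers "nonzero".

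**The Answer "Zero" Is Correct.** Suppose that the worklist empties. Call a vector *generated* if it is a sum of vectors $H\cdot\iota G$, where $H$ is a polynomial, $\iota$ is an embedding, and $G$ belongs to the final set $\mathcal G$.

Step 1 turned each vector on the worklist into $0$ or into a member of $\mathcal G$. All these vectors are therefore generated. In particular $U_0$ is generated, and by Lemma 9 so is every successor of a member of $\mathcal G$.

We prove by induction on $|w|$ that $U(f,w)=0$ for all generated $U$, all warps $f$, and all $w$ with rational data. By (4), it suffices at each length to consider $U=G\in\mathcal G$.

For $w=\varepsilon$, use $\mathit{out}(G)=0$ and (3). For $w=(a,v,d)w'$, choose $\iota,h,s$ by Lemma 8.2. Then (4) and Lemma 8.1 give
$$G(f,w)=(\iota G)\big(h^s,(a,v,h(s))\,w'\big)=\big(T_{a,v,s}(\iota G)\big)(h,w').$$
The last vector is a successor of $G$, hence generated, and its value on $w'$ is $0$ by induction. So $U_0$ is null.

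**Complexity.** Let $c\ge1$ bound the degrees of the polynomials of $\mathcal A$. Passing to a basic successor increases $n$ by at most one, and takes degree $k$ to at most $c(k+1)$. Step 1 preserves $n$ and does not increase the degree.

The $i$th code in the bad sequence therefore has length and entries at most $(2c)^i$. The running time is primitive recursive in the input size and the length of this sequence. Theorem 2 now gives Theorem 5, and with it the upper bounds of Theorem 3. ∎

## 4 Automata, Modulo Quantifiers and Linear Dynamics

Positive formulae are not closed under negation. The algorithm nevertheless yields two formalisms that are.

A timed automaton is *$k$-ambiguous* if no word has more than $k$ accepting runs. For a prime $p$, let $\mathsf{Mod}_p[\mathsf{RatMTL}]$ be the predicate logic over positions with:

- atoms $x<y$, "$y$ is the successor of $x$", and $\tau_y-\tau_x\in I$;
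- an atom $\varphi(x)$ for each RatMTL formula $\varphi$;
- Boolean connectives;
- quantifiers $\exists^r x\,\psi$, stating that the number of positions $x$ satisfying $\psi$ is $r$ modulo $p$.

There is no restriction on nesting, on the number of variables, on punctuality, or on the direction of time.

**Theorem 11.**

1. *Let $L$ be a Boolean combination of languages of 1-ATA and of $k$-ambiguous timed automata, with $k$ given. It is decidable whether a given timed automaton accepts a word of $L$.*
2. *Satisfiability of $\mathsf{Mod}_p[\mathsf{RatMTL}]$ is decidable.*

*Proof.* For part 1, take the transitions of a 1-ATA and evaluate their clock constraints on each region, or at $0$ under a reset. Replace $\wedge$ by product, and $b\vee b'$ by $b+b'-bb'$. In the resulting polynomial 1-ATA, $y(x,w)$ is $1$ if $w$ is accepted from $(y,x)$, and $0$ otherwise. The first delay of a timed word is $0$, so acceptance of $(a,v,0)w$ is a polynomial in $Y(0,w)$. We use it as the weight of a first edge.

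If $N$ counts the accepting runs of a $k$-ambiguous automaton, the indicator of its language is $1-\prod_{j=1}^k(1-N/j)$. Closure under linear combinations and products now gives the indicator of $L$. Multiply it by the run count of the given automaton, and by $\mathcal A_1$ to restrict to timed words. Then apply Theorem 5.

For part 2, note that Section 3 applies over the field $\mathbb F_p$ to automata whose polynomials mention neither data nor delays. Omit the variables $z_x$. Each vector then has finitely many successors, which serve as its basic successors. The rest of the proof is unchanged.

Over $\mathbb F_p$, the truth value of $\exists^r x\,\psi$ is
$$1-\Big(\sum_x\psi-r\Big)^{p-1}.$$
Expand all products, renaming bound variables. Every sentence becomes a linear combination of sums $\sum_{x_1,\dots,x_k}\theta$, where $\theta$ is a product of atoms.

A weighted timed automaton computes each such sum. It guesses the position of each variable and resets a separate clock there. It checks the binary atoms with guards and states. It takes the unary atoms as edge weights, using Lemmas 1 and 6 modulo $p$. There is exactly one run for each tuple satisfying the binary atoms. After restriction to timed words, the sentence is satisfiable exactly when the resulting automaton is nonzero. ∎

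Both formalisms contain RatMTL and reach beyond 1-ATA. For instance, both can say that exactly one event lies between $\tau_2+1$ and $\tau_3+1$, which a 1-ATA cannot [19]. The first uses a deterministic automaton. The second uses $\exists^1$, which acts as $\exists$ whenever the witness is unique.

Delays may also enter terms through linear dynamics.

**Theorem 12.** *The problems of Theorem 3 remain decidable when the entries of $\exp(\delta L)$, for rational square matrices $L$, are allowed as atomic terms.*

The proof is in Appendix B. To apply the theorem to systems, we reverse time. In *past* AlgMTL, windows consist of earlier positions read backwards. The term $\delta$ is the delay to the next event, or $0$ if there is none, and formulae are evaluated at the last position. Reversal of words transfers decidability of validity to this logic.

A *timed automaton with a plant* has, in addition, a real vector $\xi$ with a rational initial value $\xi_0$. In state $q$ the vector follows $\dot\xi=L_q\xi$. An edge $e$ applies a rational polynomial assignment $\xi:=P_e(\xi,v)$. Guards test clocks only. Algebraic invariants of related unguarded systems are studied in [20].

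**Corollary 13.** *It is decidable whether all accepting runs of a timed automaton with a plant satisfy a positive past formula that may use the coordinates of $\xi$ as terms.*

*Proof.* Use edges as letters. An equation-free past formula $\mathit{run}$ says that they form an accepting run. It checks each guard against the last reset of the clock, or against the first position if there has been no reset.

Let $\mathsf{Prev}\,t=\mathsf{Val}_{[0,\infty)}(t.1^*)$ and $\mathit{first}=\mathsf{Val}_{[0,\infty)}(\varepsilon)$. The value of the plant after each event is defined by
$$\xi:=\sum_e e\cdot P_e\big(\mathit{first}\cdot\xi_0+\mathsf{Prev}(\exp(\delta L_{q(e)})\,\xi),\,v\big),$$
where $q(e)$ is the source of $e$. Decide validity of $\mathit{run}\to\varphi$. ∎

## 5 Discussion

Decidability of MTL does not require that a window be summarised by finitely many bits. Its contents can be counted, timed and multiplied without bound, as long as the specification asserts only equations between the results.

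Several limits are unavoidable. Proposition 4 excludes the other comparisons. Punctual past together with punctual future is undecidable already for formulae without equations [2, 23]. So are alternation with two clocks [19] and MTL over infinite words [22].

Our lower bound uses recursion. For recursion-free positive formulae, validity is $\mathbf F_{\omega^\omega}$-hard and lies in $\mathbf F_{\omega^{\omega^\omega}}$, and we do not know its exact complexity. We also leave open whether Theorem 11.2 holds when quantifiers for different primes are nested.

## Appendix A: Lower Bounds in Theorem 3

**Petri Data Nets.** A *marking* with $k$ places is a finitely supported map $(0,1)\to\mathbb N^k$. A *rule* is a sequence $(F_1,H_1)\dots(F_r,H_r)$ of pairs of vectors in $\mathbb N^k$. To fire it, choose points $x_1<\dots<x_r$ such that the marking at $x_j$ is at least $F_j$, and add $H_j-F_j$ at $x_j$.

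Coverability for these nets is $\mathbf F_{\omega^{\omega^\omega}}$-hard [12]. We use it in the following form. We are given ordinary rules, an initial rule that creates the initial marking, and a final rule that consumes the target. Starting from the empty marking, can one fire the initial rule, then some ordinary rules, and then the final rule?

**The Reduction.** The letters are $\sharp$, the pair $(0,0)$, and all pairs occurring in rules. Call a timed word *well formed* if:

- its timestamps strictly increase;
- $\sharp$ occurs exactly at times $0,1,\dots,N$, and the word ends at time $N\ge2$;
- the letters in each interval $(i,i+1)$ spell a rule, padded with copies of $(0,0)$;
- the last interval spells the initial rule, the first spells the final rule, and the others spell ordinary rules.

A RatMTL formula $\mathit{wf}$ expresses this. The untimed shape is regular. Strictness says that $\mathsf{Rat}_{[0,0]}(\varepsilon)$ holds everywhere. Each non-final $\sharp$ must satisfy $\neg\sharp\,\mathsf U_{[1,1]}\,\sharp$.

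The net runs backwards in time, and the fractional parts of timestamps are its points. Write $[F,H]$ for the term that tests for the letter $(F,H)$. For each place $\ell$, let $B_\ell$ abbreviate $\mathsf{Sum}_{[1,1]}X_\ell$, and define
$$\begin{aligned}X_\ell&:=B_\ell+\sum_{(F,H)}\big(H(\ell)-F(\ell)\big)\cdot[F,H],\\ \mathit{ok}&=\sharp+\sum_{(F,H)}[F,H]\cdot\prod_{\ell=1}^{k}\ \prod_{j=0}^{F(\ell)-1}(B_\ell-j),\\ t&=\chi(\mathit{wf})\cdot\mathsf{Prod}_{[0,\infty)}\,\mathit{ok}.\end{aligned}$$

Suppose the required firing sequence exists. Write it backwards, with an event at $i+x$ for every interval $(i,i+1)$ and every point $x$ used anywhere in the sequence. Then $B_\ell$ and $X_\ell$ are the token counts at $x$ before and after the firing. Every factor $B_\ell-j$ that belongs to the current letter is positive, so $t\ne0$.

Conversely, suppose $t\ne0$. Then the word is well formed and $\mathit{ok}$ vanishes nowhere. We go through the intervals from last to first, firing the rule of each at the fractional parts of its events. We maintain the invariant that, at each event of the interval just processed, $X_\ell$ is a natural number and is at most the true token count at that point.

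At an event of the next interval to be processed, $B_\ell$ is either $0$ or the value of $X_\ell$ one time unit later. It is thus a natural number bounded by the true count. Since $\mathit{ok}\ne0$, we have $B_\ell\ge F(\ell)$. The rule is therefore enabled, and firing it restores the invariant. In particular, the final rule can be fired.

Hence $t$ is equivalent to $0$ exactly when the coverability instance is negative. Equivalently, the positive formula $t=0$ is valid, or holds for the universal timed automaton. The class $\mathbf F_{\omega^{\omega^\omega}}$ is closed under complement, so all three problems are hard. ∎

## Appendix B: Proof of Theorem 12

Compute a basis $\lambda_1,\dots,\lambda_b$ of the additive group generated by the eigenvalues of the given matrices. By the Jordan normal form, each entry of $\exp(dL)$ is a polynomial with algebraic coefficients in $d$ and the quantities $\exp(\pm\lambda_i d)$.

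The $\lambda_i$ are algebraic and linearly independent over $\mathbb Q$. By the Lindemann–Weierstrass theorem, the numbers $\exp\lambda_i$ are algebraically independent over $\overline{\mathbb Q}$. So
$$\mathbb K=\overline{\mathbb Q}(\exp\lambda_1,\dots,\exp\lambda_b)$$
is a field of rational functions, in which we can compute exactly.

Terms are still real valued, so Lemma 7 holds. Lemma 6 holds with polynomials over $\mathbb K$ that take the $\exp(\pm\lambda_i d)$ as further arguments.

Run the algorithm over $\mathbb K$. For each variable $z_x$, add variables $E^\pm_{i,x}$ whose value under a warp $f$ is $\exp(\pm\lambda_i f(x))$. Extend them to all $x\in Z_n$ by
$$E^\pm_{i,0}=1,\qquad E^\pm_{i,x+1}=\exp(\pm\lambda_i)\,E^\pm_{i,x}.$$
The map $T_{a,v,s}$ sends $E^\pm_{i,x}$ to $E^\pm_{i,x+s}E^\mp_{i,s}$, and uses $E^\pm_{i,s}$ for $\exp(\pm\lambda_i d)$. Equation (4) and Lemma 8 remain true. Codes gain $2b$ coordinates, and Lemma 10 is unchanged. Two further adjustments are needed.

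**Basic Successors.** For $s=s_0+k$, a successor is now a finite sum of vectors multiplied by functions of the form $\mu(v,k)\,\gamma^k$. Here $\mu$ is a monomial and $\gamma$ is a product of integer powers of the $\exp\lambda_i$. Distinct functions of this form are linearly independent on $\mathbb Q^m\times\mathbb N$. Their coefficient vectors therefore have the same $\mathbb K$-span as the successors, which gives Lemma 9.

**Ending the Word.** In $\mathit{out}(U)$, cancel every product $E^+_{i,x}E^-_{i,x}$. Since the $\lambda_i$ are linearly independent over $\mathbb Q$, distinct remaining monomials denote distinct products of a monomial and the exponential of a linear form in the numbers $f(x)$. Such functions are linearly independent on every nonempty open set. Hence (3) holds for the cancelled polynomial.

The termination and correctness arguments of Section 3.3 use only (3), (4) and Lemmas 8–10, so they apply. ∎
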